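# The derivative of a norm: a short proof that twisted THH is an equivariant Witt complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohmann, Gerhardt, Krulewski, Petersen and Yang proved that the homotopy Green functors of twisted topological Hochschild homology form an equivariant Witt complex. The hard step is the relation $Fd\lambda[a]_k=\lambda[a]_{k-1}^{p-1}\,d\lambda[a]_{k-1}$, which they prove by a long simplicial computation. We deduce it from an identity that holds in every commutative ring spectrum with a circle action. The identity is proved by comparing the winding numbers of two loops in a compact manifold. We also verify all the other axioms.

## 1. Statements

Let $\mathbb T$ be the circle group and $C_m\subset\mathbb T$ its subgroup of order $m$. Fix $n\ge 1$ and an odd prime $p\nmid n$. Put $G_s=C_{p^sn}$. Let $\phi$ be the $p$th power automorphism of $C_n$, and let $\nu$ be its order. We write res, tr and nm for the restrictions, transfers and norms of a Tambara functor.

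Let $\underline R$ be a $C_n$-Tambara functor. For finite $G$ with $C_n\subset G\subset\mathbb T$, the Witt vectors of [BGHL] are a quotient
$$q\colon N_{C_n}^G\underline R\twoheadrightarrow\underline{\mathbb W}_G(\underline R).$$
They are the largest quotient Green functor on which the Weyl action of $G$ is trivial. Let $\eta$ be the unit of the norm–restriction adjunction. For $m\mid n$, the *multiplicative lift* of $a\in\underline R(C_n/C_m)$ is
$$[a]_k=q\,\mathrm{nm}_{C_m}^{C_{p^km}}\eta(a)\in\underline{\mathbb W}_{G_k}(\underline R)(G_k/C_{p^km}).$$

For a $G_s$-Green functor $\underline M$ with $s\geq\nu$, let $\zeta\underline M$ be the $G_{s-\nu}$-Green functor whose value at the subgroup $C_j$ is $\underline M(G_s/C_{p^\nu j})$. There are maps $r\colon\zeta\underline{\mathbb W}_{G_s}(\underline R)\to\underline{\mathbb W}_{G_{s-\nu}}(\underline R)$, which we recall in §5.

**Definition** [BGKPY, Definition 5.1]. An *equivariant Witt complex* over $\underline R$ consists of:

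- graded $G_s$-Green functors $\underline E^s_*$ for $s\ge0$, compatible under restriction of groups;
- differentials $d$, independent of $s$, making each $\underline E_*^s(G_s/H)$ a differential graded ring;
- maps of Green functors $r\colon\zeta\underline E_*^s\to\underline E_*^{s-\nu}$ for $s\ge\nu$, and $\lambda\colon\underline{\mathbb W}_{G_s}(\underline R)\to\underline E^s_0$ for $s\geq 0$.

These must satisfy:

1. $\lambda r=r\lambda$ and $dr=rd$.
2. $\mathrm{res}^L_H\,\mathrm{tr}_H^L=[L:H]$ and $\mathrm{res}^L_H\,d\,\mathrm{tr}_H^L=d$ for $H\subset L\subset G_s$.
3. $Fd\lambda[a]_k=(\lambda[a]_{k-1})^{p-1}d\lambda[a]_{k-1}$ for $k\ge1$, $m\mid n$ and $a\in\underline R(C_n/C_m)$. Here $F$ is restriction from $C_{p^km}$ to $C_{p^{k-1}m}$.

**Theorem A** [BGKPY, Theorem 1.1]. *If every $\underline R(C_n/C_m)$ is a $\mathbb Z_{(p)}$-algebra, then the graded Green functors $\underline\pi_*^{G_s}\mathrm{THH}_{C_n}(\underline R)$, $s\geq 0$, form an equivariant Witt complex over $\underline R$.*

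Our proof uses only that $2$ is invertible in $\underline R$.

### Previous work

The case $n=1$ is due to Hesselholt [He] and Hesselholt–Madsen [HM]. In that case relation (3) is [He, Lemma 1.5.6].

The only proof of the general case that I know is [BGKPY, §6], and most of it concerns (3). It computes a composite of norm units and counits in terms of coset representatives. It then writes the circle action simplicially on an edgewise subdivision of the twisted cyclic bar construction, and compares the two sides in each simplicial degree. This is done for $k=m=1$, then for $k>1$, and is then extended to all $m$.

### What is new

We replace that computation with the following identity. Here $d$ is the operator given by the circle action.

**Theorem B.** *Let $T$ be a commutative orthogonal ring spectrum on which $\mathbb T$ acts by ring maps. Let $H\subset L$ be finite subgroups of $\mathbb T$ with odd index $\ell=[L:H]$. Then for every $x\in\pi_0^HT$,*
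$$\mathrm{res}^L_H\;d\;\mathrm{nm}_H^L(x)=x^{\ell-1}\,dx .$$

Since $\lambda[a]_k$ is the norm of $\lambda[a]_{k-1}$, this gives (3) for all $n$, $m$ and $k$ at once. The proof, in §3, uses no bar construction, no subdivision and no property of THH. It needs no cofibrancy, connectivity or localization hypothesis.

Sections 4 and 5 contain known material that [BGKPY] cites or states without proof. We include proofs so that no result of that paper is used. The view of multiplicative lifts as norms goes back to Brun [Br]; see also Angeltveit [An]. A related interaction, between the circle operator and Dyer–Lashof operations, appears in [AR].

## 2. Conventions

A $G$-spectrum is an orthogonal spectrum with $G$-action, and $\pi_*^H$ denotes its genuine equivariant homotopy groups. In §§2–4, $T$ is as in Theorem B and $H\subset L$ are finite subgroups of $\mathbb T$.

**The operator $d$.** Let $S=\mathbb R/\mathbb Z$, with trivial group action. Let $\epsilon$ be the generator of its first stable cohomotopy group, so $\epsilon^2=0$. We have $T_{\mathbb T}^{-*}(\mathbb T/H)=\pi_*^HT$. The ring $T^*_{\mathbb T}(S\times\mathbb T/H)=T_H^*(S)$ is free over $\pi_*^HT$ on $1$ and $\epsilon$. Define
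$$\mu_H\colon S\times\mathbb T/H\to\mathbb T/H,\qquad(t,zH)\mapsto e^{2\pi it/|H|}zH .$$
The usual operator $d\colon\pi_*^HT\to\pi^H_{*+1}T$ of [He, HM] is given by
$$\mu_H^*x=x+\epsilon\,dx. \tag{2.1}$$

**Representatives.** For an inner product space $V$, put $M(V)=\mathrm{Map}_*(S^V,T(V))$. The group $O(V)$ acts on $M(V)$ by conjugation, and $\mathbb T$ acts through $T$. These actions commute. When $V$ is a representation, we use the diagonal action.

The multiplication of $T$ gives associative, equivariant products $M(V)\times M(V')\to M(V\oplus V')$. Commutativity of $T$ says that permuting the summands of $V^{\oplus\ell}$ permutes the factors of an $\ell$-fold product.

A map from a finite complex $Z$ to $M(V)^H$ represents a class in $T^0_H(Z)$, and products represent products. Every $H$-representation embeds in a unitary $\mathbb T$-representation. So each $x\in\pi_0^HT$ is represented by some $f\in M(V)^H$ with $V$ a unitary $\mathbb T$-representation. In these terms, the definitions of $d$ and nm read as follows.

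**(D)** The loop $t\mapsto f_t:=e^{2\pi it/|H|}f$, for $t\in S$, represents $x+\epsilon\,dx$.

**(N)** The product $\prod_{gH\in L/H}gf\in M(V\otimes_{\mathbb C}\mathbb C[L/H])^L$ represents $\mathrm{nm}_H^L(x)$.

Statement (D) restates (2.1). For (N), the norm is represented by the map $S^{\mathrm{Ind}V}\to T(\mathrm{Ind}V)$ obtained by taking the indexed smash power of $f$ and multiplying [GM, HHR, Bo]. We have rewritten this map using the isometry $\mathrm{Ind}_H^LV\cong V\otimes\mathbb C[L/H]$, $g\otimes v\mapsto gv\otimes gH$.

## 3. Proof of Theorem B

Regard $\Sigma_\ell$ as the group of permutation matrices in $U(\ell)$. Let it act on the torus $S^{\times\ell}$ by permuting coordinates. Consider the connected compact manifold
$$Y=U(\ell)\times_{\Sigma_\ell}S^{\times\ell},$$
with points $[u;t_0,\dots,t_{\ell-1}]$. The circle-valued functions $\det(u)^2$ and $\sum_j t_j$ assign two winding numbers to each loop in $Y$.

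**Lemma 1.** *The winding numbers define an injection $w\colon H_1(Y)\to\mathbb Z^2$.*

*Proof.* The regular covering $\widetilde Y=U(\ell)\times S^{\times\ell}\to Y$ gives an exact sequence
$$H_1(\widetilde Y)_{\Sigma_\ell}\to H_1(Y)\to\Sigma_\ell^{\mathrm{ab}}.$$
Let $\gamma$ be a loop with $w(\gamma)=0$. Since $\det^2$ has winding number zero, $\det u$ returns to its initial value along a lift of $\gamma$. The monodromy of $\gamma$ is therefore an even permutation, which is trivial in $\Sigma_\ell^{\mathrm{ab}}$. So the class of $\gamma$ comes from
$$H_1(\widetilde Y)_{\Sigma_\ell}=\mathbb Z\oplus(\mathbb Z^\ell)_{\Sigma_\ell}=\mathbb Z^2.$$
On this group $w$ is the injective map $(i,j)\mapsto(2i,j)$. Hence $\gamma$ is null-homologous. ∎

*Proof of Theorem B.* Represent $x$ by $f\in M(V)^H$ as in §2. Identify $\mathbb T/H$ with $S$ by $e^{2\pi it/|H|}\mapsto t$, so that $L/H=\frac1\ell\mathbb Z/\mathbb Z$.

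Let $\tau\in U(\ell)$ be the cyclic permutation $e_j\mapsto e_{j+1}$. As $\ell$ is odd, its eigenvalues are $e^{2\pi ik/\ell}$ for the integers $|k|<\ell/2$. Let $P(t)$ act on the $k$th eigenline by $e^{2\pi ikt}$. This defines a homomorphism
$$P\colon S\to U(\ell),\qquad P(1/\ell)=\tau,\qquad\det P(t)=1 .$$
Let $W=V\otimes_{\mathbb C}\mathbb C^\ell$, where $\mathbb T$ acts on $\mathbb C^\ell$ through $\mathbb T/H=S$ and $P$. As an $H$-representation, $W$ is $V^{\oplus\ell}$. As an $L$-representation, it is $V\otimes\mathbb C[L/H]$.

The group $U(\ell)$ acts on $W$ by $H$-equivariant isometries. Because $T$ is commutative, the following map is well defined:
$$\Theta\colon Y\to M(W)^H,\qquad[u;t_0,\dots,t_{\ell-1}]\mapsto u\cdot(f_{t_0}f_{t_1}\cdots f_{t_{\ell-1}}).$$
For $0\le t\le1$, put
$$\alpha(t)=\Big[P\big(\tfrac t\ell\big);\ \tfrac t\ell,\tfrac{t+1}\ell,\dots,\tfrac{t+\ell-1}\ell\Big],\qquad\beta(t)=[1;\,0,\dots,0,t].$$
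Both are loops in $Y$. For $\alpha$, this holds because
$$\alpha(1)=\big[\tau;\tfrac1\ell,\dots,\tfrac{\ell-1}\ell,0\big]=\big[1;0,\tfrac1\ell,\dots,\tfrac{\ell-1}\ell\big]=\alpha(0).$$

By (N), the element $\bar f=f_0f_{1/\ell}\cdots f_{(\ell-1)/\ell}\in M(W)^L$ represents $\mathrm{nm}\,x$. By the definition of the action on $W$, we have $\Theta\alpha(t)=e^{2\pi it/|L|}\bar f$. Also $\Theta\beta(t)=f^{\ell-1}f_t$. Let $\theta\in T_H^0(Y)$ be the class of $\Theta$. Applying (D) for $L$ and for $H$ gives
$$\alpha^*\theta=\mathrm{res}\,\mathrm{nm}\,x+\epsilon\,\mathrm{res}\,d\,\mathrm{nm}\,x,\qquad\beta^*\theta=x^{\ell-1}(x+\epsilon\,dx).$$

Both loops have winding numbers $(0,1)$, so they are homologous by Lemma 1. The class $\theta$ is a map from $Y$ to one component of the infinite loop space of the genuine fixed point spectrum $T^H$. That component has abelian fundamental group, so homologous loops in it are freely homotopic. Hence $\alpha^*\theta=\beta^*\theta$. Comparing coefficients of $\epsilon$ proves the theorem. ∎

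## 4. The additive identities

These identities are due to Hesselholt [He, §§1.4–1.5]. In this section $\ell=[L:H]$ is arbitrary.

**Lemma 2.** *If $2$ is invertible in $\pi_0^HT$, then $(\pi_*^HT,d)$ is a differential graded ring, $\mathrm{res}^L_H\mathrm{tr}_H^L=\ell$, and $\mathrm{res}^L_H\,d\,\mathrm{tr}_H^L=d$.*

*Proof.* Since $\mu_H^*$ is a ring map and $\epsilon^2=0$, formula (2.1) gives the graded Leibniz rule.

The map $(t_1,t_2,z)\mapsto\mu_H(t_1,\mu_H(t_2,z))$ pulls $x$ back to
$$x+(\epsilon_1+\epsilon_2)\,dx+\epsilon_1\epsilon_2\,ddx.$$
This map is symmetric in $t_1$ and $t_2$, while $\epsilon_1\epsilon_2$ is antisymmetric. So $2\,ddx=0$, and hence $ddx=0$.

Let $\pi\colon\mathbb T/H\to\mathbb T/L$ be the projection, so that $\pi^*=\mathrm{res}$ and $\pi_!=\mathrm{tr}$. Let $\kappa\colon S\to S$ be multiplication by $\ell$. The square
$$\begin{array}{ccc}
S\times\mathbb T/H&\xrightarrow{\quad\mu_H\quad}&\mathbb T/H\\
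{\scriptstyle\kappa\times1}\big\downarrow&&\big\downarrow{\scriptstyle\pi}\\
S\times\mathbb T/H&\xrightarrow{\ \mu_L(1\times\pi)\ }&\mathbb T/L
\end{array}$$
commutes and is bijective on vertical fibres, so it is a pullback of $\ell$-fold coverings. Transfers commute with pullbacks and external products [LMS, Chapter IV]. Therefore
$$\mathrm{res}\,\mathrm{tr}\,x+\epsilon\,\mathrm{res}\,d\,\mathrm{tr}\,x=\kappa_!(1)\,x+\kappa_!(\epsilon)\,dx,$$
where $\kappa_!$ is the transfer in the stable cohomotopy of $S$. The first stable stem is $\mathbb Z/2$. So after inverting $2$, the stable cohomotopy of $S$ agrees with its ordinary cohomology in degrees $0$ and $1$. There $\kappa_!(1)=\ell$ and $\kappa_!(\epsilon)=\epsilon$, which gives both identities. ∎

## 5. Twisted THH and the maps $\lambda$ and $r$

### Foundations

We quote three standard facts. They serve to construct the objects in Theorem A, and none of them involves $d$.

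**(F1)** Let $A$ be a commutative $C_n$-ring spectrum and $Z$ a free $C_n$-space. The tensor $Z\otimes_{C_n}A$ is the universal commutative ring spectrum with a continuous family of ring maps $i_z\colon A\to Z\otimes_{C_n}A$ satisfying $i_{zc}=i_z\circ c$ for $c\in C_n$. It commutes with geometric realization in $Z$. For a closed subgroup $G$ with $C_n\subset G\subset\mathbb T$, put
$$N^GA=G\otimes_{C_n}A.$$
This is the Hill–Hopkins–Ravenel norm when $G$ is finite, and it is $\mathrm{THH}_{C_n}(A)$ when $G=\mathbb T$ [ABGHLM, §§1, 8]. For cofibrant $A$, the finite norms compute the derived norms of the underlying $C_n$-spectrum [HHR, §B.8].

**(F2)** For finite groups, $\underline\pi_0$ takes commutative equivariant ring spectra to Tambara functors. Every $C_n$-Tambara functor $\underline R$ is $\underline\pi_0$ of an Eilenberg–MacLane commutative ring spectrum $A$. If $A$ is cofibrant and $G$ is finite, then $\underline\pi_0N^GA=N_{C_n}^G\underline R$ as Tambara functors, and $i_1$ induces $\eta$ [Ul, §1].

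**(F3)** Let $K=C_p$. The point-set geometric fixed point functor $\Phi$, from $K$-spectra to spectra, is continuous and lax symmetric monoidal. It commutes with geometric realization and sends the action of each $k\in K$ to the identity. It comes with natural multiplicative maps $X(V)^K\to(\Phi X)(V^K)$. The diagonal $\Delta\colon B\to\Phi(B^{\wedge K})$ is a monoidal natural transformation. It is an isomorphism when $B$ is a cofibrant nonequivariant commutative ring spectrum. See [ABGHLM, §2], [Ma, §§3–4] and [BDS].

From now on $A$ is as in (F2), cofibrant in the model structure of [HHR], and
$$T=N^{\mathbb T}A=\mathrm{THH}_{C_n}(\underline R).$$
The underlying commutative ring spectrum of $A$ is cofibrant, because the generating cofibrations forget to coproducts of nonequivariant ones.

### The map $\lambda$

For finite $G$, the inclusion $G\subset\mathbb T$ induces a map $\iota\colon N^GA\to T$ of commutative $G$-ring spectra. Since $\mathbb T$ is connected and abelian, the Weyl action on $\underline\pi_0^GT$ is trivial. Hence there is a unique map of Green functors $\lambda\colon\underline{\mathbb W}_G(\underline R)\to\underline\pi_0^GT$ with
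$$\lambda q=\iota_*. \tag{5.1}$$
This is the isomorphism of [BGHL, Theorem 5.1], although we do not need its invertibility.

### The map $r$

Write $G^p=\{z^p:z\in G\}$. When $K\subset G$, identify $G/K$ with $G^p$ by $z\mapsto z^p$.

The next lemma is the cyclotomic structure of [ABGHLM, §8], with the twist by $\phi$ that [BGKPY] credits to Rognes. Its proof follows the treatment of the untwisted case in [BDS].

**Lemma 3.** *For closed subgroups $G$ with $C_{pn}\subset G\subset\mathbb T$, there are isomorphisms of commutative $G^p$-ring spectra*
$$\delta\colon N^{G^p}A\xrightarrow{\ \cong\ }\Phi N^G(\phi^*A),$$
*compatible with inclusions of subgroups $G$. For finite $G$, the map $\delta$ is the diagonal.*

*Proof.* Put $B=\phi^*A$. Let $Z$ be a space with a free action of $C_{pn}=K\times C_n$. For $z\in Z$, let $m_z\colon B^{\wedge K}\to Z\otimes_{C_n}B$ be the $K$-equivariant ring map that is $i_{zk}$ on the factor indexed by $k$.

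The ring map $\Phi(m_z)\Delta$ depends continuously on $z$. It is unchanged when $z$ is replaced by $zk$, since $\Phi(k)=1$. Replacing $z$ by $zc$, for $c\in C_n$, precomposes it with $c$, by naturality of $\Delta$. So (F1) gives a ring map, natural in $Z$,
$$\delta_Z\colon(Z/K)\otimes_{C_n}B\to\Phi(Z\otimes_{C_n}B).$$

If $Z=C_{pn}\times I$ with $I$ finite, then $\delta_Z$ is the diagonal of $B^{\wedge I}$, which is an isomorphism by (F3). Both sides commute with realization, and $\mathbb T$ is a $pn$-gon on which $C_{pn}$ acts freely. So $\delta_{\mathbb T}$ is an isomorphism too.

Naturality in $Z$ shows that $\delta_G$ is $G$-equivariant and compatible with inclusions. Finally, $z\mapsto z^p$ identifies $(G/K)\otimes_{C_n}\phi^*A$ with $G^p\otimes_{C_n}A$. ∎

Let $X$ be a $G$-ring spectrum and $Z$ a finite $G/K$-complex. Taking $K$-fixed points of representatives defines the canonical map
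$$\mathrm{can}\colon X_G^*(Z)\to(\Phi X)^*_{G/K}(Z),\qquad[f]\mapsto[f^K].$$
By this formula, can is multiplicative and natural for stable $G/K$-maps in $Z$. For finite $H$ with $K\subset H\subset G$, we obtain ring maps
$$r_1=\delta^{-1}\mathrm{can}\colon\ \pi_*^HN^G(\phi^*A)\to\pi_*^{H^p}N^{G^p}A .$$
They commute with restrictions, conjugations and transfers, and by Lemma 3 they commute with $\iota_*$. When $G=\mathbb T$ they also commute with $d$, because $z\mapsto z^p$ identifies $\mu_H$ with $\mu_{H^p}$.

Apply this construction to each $(\phi^j)^*A$. Since $\phi^\nu=1$, the composite of $\nu$ successive maps $r_1$ gives maps of graded Green functors
$$r\colon\zeta\underline\pi_*^{G_s}T\to\underline\pi_*^{G_{s-\nu}}T,\qquad\tilde r\colon\zeta\underline\pi_*N^{G_s}A\to\underline\pi_*N^{G_{s-\nu}}A .$$
They satisfy
$$dr=rd,\qquad r\iota_*=\iota_*\tilde r. \tag{5.2}$$

We now recall the map $r$ on Witt vectors. It is the composite of $\nu$ maps of the following kind: project from $\underline{\mathbb W}_G(\phi^*\underline R)$ to its geometric $K$-fixed points, and identify these with $\underline{\mathbb W}_{G^p}(\underline R)$. That identification is induced, through $q$, by $\underline\pi_0$ of the diagonal of the norm [BGHL, Theorem 5.15 and Proposition 5.17]. By (F1) and naturality of can and the diagonal, this may be computed using $A$. In other words, $r$ on Witt vectors is the map induced by $\tilde r$ on the quotients:
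$$rq=q\tilde r. \tag{5.3}$$

## 6. Proof of Theorem A

The graded Green functors $\underline E_*^s=\underline\pi_*^{G_s}T$ and the operators $d$ all come from the single $\mathbb T$-ring spectrum $T$. They are therefore compatible as $s$ varies. The maps $\lambda$ and $r$ were constructed in §5.

**Relation (1).** We have $dr=rd$ by (5.2). By (5.1)–(5.3),
$$\lambda rq=\lambda q\tilde r=\iota_*\tilde r=r\iota_*=r\lambda q.$$
Since $q$ is surjective, $\lambda r=r\lambda$.

**The differential graded structure and relation (2).** By Lemma 2, it suffices to show that $2$ is a unit in $\pi_0^HT$ for each $H=C_{p^km}$ with $m\mid n$.

The ring $\pi_0^{C_m}T$ is an algebra over $\underline R(C_n/C_m)$, so $2$ is a unit there. Norms are multiplicative, so $\mathrm{nm}_{C_m}^H(2)$ is a unit in $\pi_0^HT$. This element is the image, from the Burnside ring, of the $H$-set of all subsets of $H/C_m$. As $|H/C_m|=p^k$ is odd, complementation is an $H$-isomorphism from the subsets of even size to those of odd size. Thus $2$ divides a unit, and so is a unit.

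**Relation (3).** Let $a\in\underline R(C_n/C_m)$, and let $x=(i_1)_*a\in\pi_0^{C_m}T$. Since $\iota_*$ preserves norms, (5.1) gives
$$\lambda[a]_k=\mathrm{nm}_{C_m}^{C_{p^km}}(x)\qquad\text{for all }k\ge0.$$
For $k\geq1$, put $H=C_{p^{k-1}m}$ and $L=C_{p^km}$. Transitivity of norms gives $\lambda[a]_k=\mathrm{nm}_H^L(\lambda[a]_{k-1})$. Theorem B with $\ell=p$ now yields
$$Fd\lambda[a]_k=(\lambda[a]_{k-1})^{p-1}\,d\lambda[a]_{k-1}.$$
This completes the proof. ∎
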